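\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Trapping and the smoothing effect]{Trapping and the smoothing effect for Dirichlet problems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Burq's theorem that a trapped generalized bicharacteristic rules out the $H^{1/2}$ smoothing effect for the Schr\"odinger equation with Dirichlet conditions. We test the smoothing estimate only on lowest order Gaussian beams along transversally reflected rays. The resulting inequality involves the classical flow alone, and extends to glancing rays by continuity. No propagation theorem for measures or singularities is used.
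\end{abstract}
\maketitle

\section{Introduction}
Let $u=e^{it\Delta}u_0$ solve the free Schr\"odinger equation in $\R^d$. After localization in space and averaging in time, $u$ has half a derivative more than its initial value:
\begin{equation}\label{free}
\|\chi u\|_{L^2([0,1];H^{1/2}(\R^d))}\le C_\chi\|u_0\|_{L^2},\qquad \chi\in C_0^\infty(\R^d)
\end{equation}
(Constantin--Saut~\cite{CS}, Sj\"olin~\cite{Sj}, Vega~\cite{Ve}). The estimate persists outside a non-trapping obstacle (Burq--G\'erard--Tzvetkov~\cite{BGT}; see also Robbiano--Zuily~\cite{RZ}).

In the opposite direction, Doi~\cite{Do96,Do00} showed that trapping destroys~\eqref{free} on manifolds without boundary, and Burq~\cite[Theorem~1]{Bu} obtained the same conclusion for Dirichlet problems. Our purpose is to give a simpler proof of Burq's theorem.

Let $\Omega\subset\R^d$ be a smooth domain, and write $\|\cdot\|$ for the $L^2$ norm. Let $P$ be a second order differential operator with coefficients smooth on $\overline\Omega$, self-adjoint on $L^2(\Omega)$ with domain $\mathcal D\subset H^1_0(\Omega)$. Its principal symbol $p(z,\zeta)$ is a real quadratic form in $\zeta$. We assume that $\partial\Omega$ is non-characteristic and has no contact of infinite order with the bicharacteristics, and we write $\varphi_s$ for the generalized bicharacteristic flow of $p$ (see Section~\ref{geom}).

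Let $A$ be a classical tangential pseudodifferential operator of order $1/2$, with principal symbol $a$. Thus for $\chi\in C_0^\infty(\R^d)$ the operator $\chi A$ is, up to a bounded operator on $L^2(\Omega)$, a finite sum of compactly supported classical operators of order $1/2$. Each of these is either supported in $\Omega$, or of the form $\alpha(x,D_{x'})$ in a chart $x=(x',x_d)$ where $\Omega=\{x_d>0\}$.

\begin{theorem}[Burq]\label{main}
Let $\rho_0=(z_0,\zeta_0)\in{}^bT^*\Omega\setminus\{0\}$ be such that
\begin{equation}\label{trap}
\int_{-\infty}^0|a(\varphi_s(\rho_0))|^2\,ds=+\infty .
\end{equation}
Then there is no $t_0>0$ for which $u_0\mapsto Ae^{itP}u_0$ is bounded from $C_0^\infty(\Omega)$, with the $L^2$ norm, to $L^2([0,t_0];L^2(\Omega))$. This remains true for data supported in a suitable fixed compact set.
\end{theorem}

Changing $P$ into $-P$ preserves the assumptions and reverses the flow. Theorem~\ref{main} therefore follows from the next statement, applied to $-P$ with $V$ bounded.

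\begin{theorem}\label{quant}
Let $\rho_0=(z_0,\zeta_0)\in{}^bT^*\Omega\setminus\{0\}$, let $V\subset\R^d$ be an open neighbourhood of $z_0$, and let $t_0>0$. If
\begin{equation}\label{smooth}
\int_0^{t_0}\|Ae^{-itP}u_0\|^2\,dt\le C_0\|u_0\|^2\qquad\text{for all }u_0\in C_0^\infty(\Omega\cap V),
\end{equation}
then, on every interval $[0,T]$ where the trajectory of $\rho_0$ is defined,
\begin{equation}\label{classical}
\int_0^T|a(\varphi_s(\rho_0))|^2\,ds\le C_0 .
\end{equation}
\end{theorem}

\begin{remark}
We do not assume that $P$ is elliptic or that $A$ has compact support. The trajectory may graze the boundary, or glide along it forever. If it meets the interior at some time, we can move $\rho_0$ there without affecting~\eqref{trap}, and the compact set of Theorem~\ref{main} can then be taken inside $\Omega$.
\end{remark}

\begin{remark}
The second result of~\cite{Bu}, a weakened smoothing effect outside Ikawa's obstacles, is independent of Theorem~\ref{main} and is not considered here.
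\end{remark}

The proof in~\cite{Bu}, which is the only one we know of, follows a Wigner measure along the trajectory of $\rho_0$. It uses measures on the compressed cotangent bundle, separate arguments in the elliptic, hyperbolic and diffractive regions, the Malgrange preparation theorem, and the propagation theorem of Burq--Lebeau~\cite{BL}. All of this can be avoided because the constant in~\eqref{classical} does not depend on the trajectory. It is then enough to prove~\eqref{classical} for a dense set of trajectories, and we take those with finitely many reflections, all transversal. Along such a trajectory we write down an approximate solution that satisfies the boundary condition exactly, and we conclude by Duhamel's formula and Fatou's lemma. Apart from textbook facts, the only result quoted is the uniqueness of generalized bicharacteristics, which is already needed to define $\varphi_s$.

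The ingredients have earlier sources. Testing~\eqref{smooth} on concentrated data over semiclassical times is the strategy of~\cite{Do96,Do00,Bu}. Solutions concentrated on reflected rays were used by Ralston~\cite{Ra69} to rule out uniform local energy decay for waves. Our beams are a lowest order version of those in his survey~\cite{Ra82}, which is the closest work as regards method. See also Maci\`a--Zuazua~\cite{MZ} for observability, and Akian--Alexandre--Bougacha~\cite{AAB} for Wigner measures in convex domains. We leave two functions free in the beam, so that the reflected beam is given by a formula and no boundary error has to be corrected. The density of transversally reflected rays belongs to the theory of Melrose--Sj\"ostrand~\cite{MS}. It is quoted in~\cite{Bu}, where it serves to construct data for trajectories contained in the boundary. Here it replaces the whole glancing analysis, and we include a short proof of it.

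Section~\ref{sec2} constructs the beams and settles the case $\Omega=\R^d$. Section~\ref{sec3} adds the two facts needed when there is a boundary: the reflection of a beam and the density of broken rays.

\section{Proof of Theorem~\ref{quant} without boundary}\label{sec2}
Sections~\ref{packets} and~\ref{beams} apply to any $\Omega$. Throughout, $D=-i\partial$, the parameter $h>0$ tends to $0$, and~\eqref{smooth} is assumed.

\subsection{Wave packets}\label{packets}
A \emph{packet} at $\rho_1=(z_1,\zeta_1)\in T^*\Omega$ is a family $g_h=h^{-d/4}b\,e^{i\psi/h}$, where $b\in C_0^\infty(\Omega)$ and $\psi$ is a smooth complex function with $d\psi(z_1)=\zeta_1$ and $\im\psi\ge c|z-z_1|^2$ on $\supp b$, for some $c>0$. By scaling,
\begin{equation}\label{gauss}
\big\|h^{-d/4}|y|^ke^{-c|y|^2/h}\big\|_{L^2(\R^d_y)}=O(h^{k/2}).
\end{equation}
Hence a packet is bounded in $L^2$ and satisfies
\begin{equation}\label{conc}
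\|(z-z_1)g_h\|+\|(hD_z-\zeta_1)g_h\|=O(h^{1/2}).
\end{equation}

\begin{lemma}\label{symbol}
If $g_h$ is a packet at $\rho_1$, then $\|h^{1/2}A^*g_h-\overline{a(\rho_1)}\,g_h\|\to0$.
\end{lemma}

\begin{proof}
The adjoint of each local piece of $A$ is an operator of the same kind with the conjugate principal symbol. Bounded operators contribute $O(h^{1/2})$, and packets remain packets under cutoffs and changes of coordinates. So it suffices to show that $h^{1/2}\alpha(x,D)g_h-\alpha(x_1,\xi_1)g_h\to0$ for a packet at $(x_1,\xi_1)$. Here $\alpha$ is compactly supported in $x$ and homogeneous of degree $1/2$ in $\xi$, and it is either smooth for $\xi\neq0$, or independent of $\xi_d$ and smooth for $\xi'\ne0$.

In both cases $h^{1/2}\alpha(x,D)=\alpha(x,hD)$, and the Fourier transform of $\alpha$ in $x$ satisfies
\[
|\hat\alpha(\eta,\xi)-\hat\alpha(\eta,\xi_1)|\le C\langle\eta\rangle^{-d-1}|\xi-\xi_1|^{1/2}.
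\]
Since $\alpha(x,hD)=(2\pi)^{-d}\int e^{ix\cdot\eta}\hat\alpha(\eta,hD)\,d\eta$, Plancherel's formula and~\eqref{conc} give
\[
\|(\alpha(x,hD)-\alpha(x,\xi_1))g_h\|\le C\|(hD-\xi_1)g_h\|^{1/2}\|g_h\|^{1/2}\to0 .
\]
Finally $\|(\alpha(x,\xi_1)-\alpha(x_1,\xi_1))g_h\|\to0$, again by~\eqref{conc}.
\end{proof}

\begin{definition}
A trajectory $\gamma(s)$, $0\le s\le T$, \emph{carries packets} if there are $u_{0,h}\in C_0^\infty(\Omega\cap V)$ with $\|u_{0,h}\|\to1$ such that, for all but finitely many $s\in[0,T]$, the function $e^{-ihsP}u_{0,h}$ differs from a packet at $\gamma(s)$ by $o(1)$ in $L^2(\Omega)$.
\end{definition}

\begin{proposition}\label{fatou}
If $\gamma$ carries packets, then $\int_0^T|a(\gamma(s))|^2\,ds\le C_0$.
\end{proposition}

\begin{proof}
Put $u_h(s)=e^{-ihsP}u_{0,h}$. Fix a non-exceptional $s$ and let $g_h$ be the corresponding packet. By unitarity, $\|g_h\|\to1$ and $(u_h(s),g_h)\to1$. Lemma~\ref{symbol} then gives
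\[
h^{1/2}\|Au_h(s)\|\,\|g_h\|\ge|(u_h(s),h^{1/2}A^*g_h)|\longrightarrow|a(\gamma(s))| .
\]
By Fatou's lemma and the substitution $t=hs$,
\[
\int_0^T|a(\gamma(s))|^2ds\le\liminf_{h\to0}\int_0^{hT}\|Ae^{-itP}u_{0,h}\|^2dt\le C_0 .\qedhere
\]
\end{proof}

\subsection{Gaussian beams}\label{beams}
Set $L=hD_s+h^2P$.

\begin{lemma}\label{duhamel}
If $w$ is smooth and compactly supported on $[0,T]\times\overline\Omega$ and vanishes on $[0,T]\times\partial\Omega$, then
\[
\|w(s)-e^{-ihsP}w(0)\|\le h^{-1}\int_0^s\|Lw(\sigma)\|\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $u\in\mathcal D$. Integrate by parts in $(Pu,w(s))$ once using $w(s)\in H^1_0$, and once more using $u\in H^1_0$. This gives $|(Pu,w(s))|\le C\|u\|$, so $w(s)$ lies in the domain of $P^*=P$. Now integrate the identity $\partial_s(e^{ihsP}w)=ih^{-1}e^{ihsP}Lw$.
\end{proof}

Extend the coefficients of $P$ smoothly across $\partial\Omega$, keeping $p$ real. Let $(z(s),\zeta(s))$ be an integral curve of $H_p$ on a compact interval $I$, and let $E$ be the value of $p$ on it. Thus $\dot z=p_\zeta$, $\dot\zeta=-p_z$ and $\zeta\cdot\dot z=2E$. With $y=z-z(s)$, a \emph{beam} is a function
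\begin{equation}\label{beam}
\begin{gathered}
w(s,z)=h^{-d/4}\beta(s)\chi(y)e^{i\Phi(s,z)/h},\\
\Phi=Es+\zeta(s)\cdot y+\tfrac12M(s)y\cdot y+R(y).
\end{gathered}
\end{equation}

\begin{proposition}\label{beamprop}
Let $s_*\in I$ and let $M_*$ be a complex symmetric matrix with $\im M_*>0$. There are a smooth symmetric matrix $M(s)$ with $M(s_*)=M_*$, and a smooth nowhere vanishing function $\beta(s)$, with the following property. For every smooth $R=O(|y|^3)$ defined near $0$, and every $\chi\in C_0^\infty(\R^d)$ supported close enough to $0$, we have $\im\Phi\ge c|y|^2$ on the support of $w$ for some $c>0$, and
\[
\sup_{s\in I}\|Lw(s)\|_{L^2(\R^d)}=O(h^{3/2}).
\]
\end{proposition}

\begin{proof}
Write $P=p(z,D)+p_1(z,D)+p_0(z)$, with $p_1$ linear in $\zeta$, and put $b=\beta(s)\chi(y)$. Then
\[
e^{-i\Phi/h}L(be^{i\Phi/h})=e_0b-ih\,e_1+h^2Pb,
\]
where
\begin{align*}
e_0&=\partial_s\Phi+p(z,\nabla\Phi),\\
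e_1&=\partial_sb+p_\zeta(z,\nabla\Phi)\cdot\nabla b+\big(\tfrac12\tr(p_{\zeta\zeta}\nabla^2\Phi)+ip_1(z,\nabla\Phi)\big)b .
\end{align*}
By~\eqref{gauss}, it is enough to arrange that $\im M>0$, $e_0=O(|y|^3)$ and $e_1=O(|y|)$. From now on, $p_1$ and the derivatives of $p$ are evaluated on the curve.

Put $\eta=My+\nabla R(y)$. Then $\nabla\Phi=\zeta(s)+\eta$ and
\[
\partial_s\Phi=-E-p_z\cdot y-p_\zeta\cdot\eta+\tfrac12\dot My\cdot y .
\]
The first three terms cancel the first order Taylor polynomial of $p(z(s)+y,\zeta(s)+\eta)$. As $\eta=My+O(|y|^2)$, we get $e_0=O(|y|^3)$ provided that
\begin{equation}\label{riccati}
\dot M+p_{zz}+p_{z\zeta}M+Mp_{\zeta z}+Mp_{\zeta\zeta}M=0 .
\end{equation}
As in~\cite{Ra82}, solve on $I$ the linear matrix system
\[
\dot Y=p_{\zeta z}Y+p_{\zeta\zeta}W,\qquad\dot W=-p_{zz}Y-p_{z\zeta}W,\qquad(Y,W)(s_*)=(\mathrm{Id},M_*).
\]
The matrices $Y^TW-W^TY$ and $Y^*W-W^*Y$ have zero derivative, so they equal $0$ and $2i\im M_*$ respectively. By the second identity, $Ye=0$ implies $e^*(\im M_*)e=0$, so $Y$ is invertible. Then $M=WY^{-1}$ solves~\eqref{riccati}. It is symmetric by the first identity, and $Y^*(\im M)Y=\im M_*>0$ by the second.

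Since $\dot z=p_\zeta$, the terms of $e_1$ containing $\nabla\chi$ add up to $O(|y|)$. Therefore $e_1=O(|y|)$ if $\beta$ is defined by
\[
\dot\beta+\big(\tfrac12\tr(p_{\zeta\zeta}M)+ip_1\big)\beta=0,\qquad\beta(s_*)=1.\qedhere
\]
\end{proof}

\subsection{Conclusion when $\Omega=\R^d$}\label{whole}
Take the beam along $\varphi_s(\rho_0)$, $s\in[0,T]$, with $M(0)=i\,\mathrm{Id}$ and $R=0$. Choose $\chi$ with small support, so that $w(0)$ is supported in $V$, and choose $\chi(0)$ so that $\|w(0)\|\to1$. Each $w(s)$ is a packet at $\varphi_s(\rho_0)$, and $e^{-ihsP}w(0)=w(s)+O(h^{1/2})$ by Lemma~\ref{duhamel}. Proposition~\ref{fatou} gives~\eqref{classical}.

\section{Proof of Theorem~\ref{quant} with Dirichlet conditions}\label{sec3}
\subsection{Geometry}\label{geom}
Since $\partial\Omega$ is non-characteristic, near each of its points there are geodesic normal coordinates $x=(x',x_d)$, in which
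\[
\Omega=\{x_d>0\},\qquad p=\pm\xi_d^2+r(x,\xi').
\]
The normal velocity is $v=H_px_d=\pm2\xi_d$. The normal acceleration $F=H_pv$ depends only on $(x,\xi')$. A point over $\partial\Omega$ is \emph{hyperbolic} if $v\ne0$ and \emph{glancing} if $v=0$. A glancing point is \emph{diffractive} if $F>0$ and \emph{gliding} if $F\le0$.

Let $Z$ be obtained from $T^*\R^d|_{\overline\Omega}$ by identifying $(x',0,\xi',\xi_d)$ with $(x',0,\xi',-\xi_d)$. A point of $Z$ is a compressed covector together with its energy $p$. As in~\cite[Section~3.1]{Bu}, this is the space on which the flow acts, so when $z_0\in\partial\Omega$ the energy is understood to be part of $\rho_0$. Near the boundary, the functions
\begin{equation}\label{coord}
x,\qquad\xi',\qquad|v|,\qquad x_dv
\end{equation}
embed $Z$ in a Euclidean space. Since $A$ is tangential, $a$ is a continuous function on $Z$.

\begin{definition}\label{gb}
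A \emph{generalized bicharacteristic} is a continuous curve $\gamma$ in $Z$, on which $p$ is constant, with the following properties.
\begin{enumerate}
\item Over $\Omega$ it is an integral curve of $H_p$.
\item If $\gamma(s_*)$ is hyperbolic or diffractive, then $s_*$ is an isolated zero of $x_d$.
\item If $\gamma(s_*)$ is gliding, then $x_d$ and $|v|$ are $o(|s-s_*|)$, and $(x',\xi')$ has derivative $(\partial_{\xi'}r,-\partial_{x'}r)$ at $s_*$.
\end{enumerate}
It is a \emph{broken ray} if it contains no glancing point. On a compact interval a broken ray has finitely many reflections, all transversal.
\end{definition}

This is the usual definition~\cite[Section~24.3]{Ho}, written in coordinates. In~\cite{Bu} the third condition is expressed through test functions that are symmetric under reflection. That form follows from ours by the chain rule, because such functions have zero $\xi_d$-derivative at glancing points.

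Absence of infinite order contact means that at each nonzero glancing point $H_{r_0}^kF\ne0$ for some $k\ge0$, where $r_0=r|_{x_d=0}$. Under this assumption, \emph{a generalized bicharacteristic outside the zero section is determined by any one of its points} (Melrose--Sj\"ostrand~\cite{MS}; see also~\cite[Section~24.3]{Ho}). By definition, $\varphi_s(\rho_0)$ is the one issued from $\rho_0$. We use the contact assumption in no other way.

\subsection{Reflection of beams}

\begin{proposition}\label{reflect}
A broken ray on $[0,T]$ which starts over $\Omega\cap V$ and ends over $\Omega$ carries packets.
\end{proposition}

\begin{proof}
Let $s_1<\dots<s_N$ be the reflection times, and put $s_0=0$, $s_{N+1}=T$. Denote by $(z_j(s),\zeta_j(s))$ the leg of the ray on $[s_j,s_{j+1}]$. All legs have the same energy $E$. Continue each leg as an integral curve of $H_p$ slightly beyond its reflection times, to a compact interval $I_j\subset[0,T]$. By transversality we may assume that the added parts lie outside $\overline\Omega$. We construct a beam $w_j$ of the form~\eqref{beam} on each $I_j$, with $y_j=z-z_j(s)$. The beam $w_0$ is chosen as in Section~\ref{whole}.

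Suppose $w_{j-1}$ is known. Let $\Sigma=\R\times\partial\Omega$ and $q_j=(s_j,z_j(s_j))\in\Sigma$. The kernel of $dy_j$ is spanned by $(1,\dot z_j)$, which is not tangent to $\Sigma$ at $q_j$. So \emph{$y=y_j$ is a system of coordinates on $\Sigma$ centred at $q_j$}, and the same is true of $y_{j-1}$. On $\Sigma$ near $q_j$ we may therefore regard $s$, $y_{j-1}$ and
\[
\psi=\Phi_{j-1}-Es-\zeta_j(s)\cdot y
\]
as functions of $y$.

We have $\psi(0)=0$. For $k=j-1,j$, the differential of $\zeta_k(s)\cdot y_k$ at $q_j$ is $\zeta_k(s_j)\cdot dz-2E\,ds$. Since $\zeta_{j-1}(s_j)-\zeta_j(s_j)$ is conormal to $\partial\Omega$, it follows that $d\psi(0)=0$. Moreover $\im\psi=\im\Phi_{j-1}\ge c|y_{j-1}|^2\ge c'|y|^2$. Thus $M_*=\psi''(0)$ has positive definite imaginary part. Let $M_j,\beta_j$ be given by Proposition~\ref{beamprop} with $M_j(s_j)=M_*$, and define, still on $\Sigma$,
\begin{equation}\label{match}
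R_j(y)=\psi(y)-\tfrac12M_j(s)y\cdot y,\qquad
\chi_j(y)=-\frac{\beta_{j-1}(s)}{\beta_j(s)}\,\chi_{j-1}(y_{j-1}).
\end{equation}
Since $s=s_j+O(|y|)$ on $\Sigma$, we have $R_j=O(|y|^3)$. By~\eqref{match}, the beams $w_{j-1}$ and $w_j$ have equal phases and opposite amplitudes on $\Sigma$ near $q_j$. Hence $w_{j-1}+w_j=0$ there.

The phases do not depend on $\chi_0$, and the supports of all the $\chi_j$ shrink to $\{0\}$ with that of $\chi_0$. Fix $\chi_0$ with support so small that:
\begin{itemize}
\item Proposition~\ref{beamprop} applies to every $w_j$;
\item the support of $w_j$ meets $\Sigma$ only in the neighbourhoods of its own reflection points used above;
\item $w_j(s)$ vanishes on $\overline\Omega$ for $s$ near the added endpoints of $I_j$.
\end{itemize}
Extend $w_j$ by zero for $s\notin I_j$. Then $w=\sum_jw_j$ is smooth on $[0,T]\times\overline\Omega$ and vanishes on $\Sigma$, and $w(0)=w_0(0)\in C_0^\infty(\Omega\cap V)$. By Lemma~\ref{duhamel},
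\[
e^{-ihsP}w(0)=w(s)+O(h^{1/2})\quad\text{in }L^2(\Omega).
\]
Fix $s\in(s_j,s_{j+1})$. The beams $w_k(s)$ with $k\ne j$ are zero or centred outside $\overline\Omega$, so they are exponentially small in $L^2(\Omega)$. Multiplying $w_j(s)$ by a function of $C_0^\infty(\Omega)$ equal to $1$ near $z_j(s)$ makes another exponentially small error, and produces a packet at $(z_j(s),\zeta_j(s))$.
\end{proof}

\subsection{Density of broken rays}
The results of this subsection are classical, and concern ordinary differential equations only. For the first lemma compare~\cite{MS} and~\cite[Section~24.3]{Ho}. For the second, in the case of billiards, see~\cite[Chapter~6]{CFS}; we prove it by a volume count of the kind used for collisions in celestial mechanics~\cite{Sa}.

Along a broken ray in a boundary chart, $\dot x_d=v$ and $\dot v=F$ between reflections. At a reflection, $v$ jumps from a negative value to its opposite. Hence, in the sense of distributions,
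\begin{equation}\label{ode}
\begin{gathered}
(\dot x',\dot\xi')=(\partial_{\xi'}r,-\partial_{x'}r),\qquad|\dot x_d|\le|v|,\qquad\ddot x_d\ge F,\\
\frac d{ds}(x_dv)=v^2+x_dF,\qquad\frac d{ds}v^2=2F\dot x_d .
\end{gathered}
\end{equation}
Also, the functions~\eqref{coord} are Lipschitz in $s$, uniformly for all broken rays that stay in a given compact subset of $Z$. Such rays are therefore uniformly equicontinuous.

\begin{lemma}\label{closed}
A uniform limit of broken rays on a compact interval is a generalized bicharacteristic.
\end{lemma}

\begin{proof}
The constancy of $p$, condition~(1), the Lipschitz bounds and~\eqref{ode} all pass to the limit. For the last relation in~\eqref{ode}, note that $F$ converges uniformly and $\dot x_d$ converges weak-$*$ in $L^\infty$.

Suppose the limit curve has $x_d=0$ at some time, which we take to be $s=0$. If $|v(0)|\ne0$, then $x_dv$ is strictly increasing near $0$. If $F(0)>0$, then $x_d$ is strictly convex and nonnegative near $0$. In both cases the zero of $x_d$ is isolated, which is~(2). If $v(0)=0$ and $F(0)\le0$, then $|\dot x_d|\le|v|=O(|s|)$. So $x_d=O(s^2)$, and
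\[
v(s)^2=2\int_0^sF\dot x_d=2F(0)x_d(s)+O(|s|^3)\le C|s|^3 .
\]
Together with the first relation in~\eqref{ode}, this is~(3).
\end{proof}

For $\rho\in T^*\Omega$, let $\gamma_\rho$ be the maximal forward broken ray issued from $\rho$, and let $[0,\ell(\rho))$ be its interval of definition.

\begin{lemma}\label{null}
Let $K\subset Z$ be compact and $T>0$. The set $\mathcal N$ of those $\rho\in T^*\Omega$ for which $\ell(\rho)\le T$ and $\gamma_\rho$ stays in $K$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Broken rays define a local flow on the non-glancing part of $Z$, and this flow preserves Lebesgue measure. In the interior this is Liouville's theorem. Near a hyperbolic point, use as coordinates the signed time $\sigma$ since reflection and the values of $(x',\xi',\nu)$ at reflection, where $\nu=|\xi_d|$. The flow is then translation in $\sigma$, and the measure is $2\nu\,d\sigma\,dx'\,d\xi'\,d\nu$ on both sides of $\sigma=0$.

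Let $\rho\in\mathcal N$ and $\ell=\ell(\rho)$. By uniform continuity, $\gamma_\rho(s)$ has a limit as $s\uparrow\ell$. This limit is glancing, since otherwise the ray could be continued. Hence $|v|=O(\ell-s)$ and $x_d=O((\ell-s)^2)$.

Let $K_n$ be the part of $K$ lying over points within distance $n^{-3/2}$ of $\partial\Omega$. Its measure is $O(n^{-3/2})$. Let $\mathcal N_n$ be the set of $\rho$ whose ray is defined and lies in $K_n$ at one of the times $k/n\in[0,T]$, $k\in\mathbb Z$. By invariance, $\mathcal N_n$ has measure $O(n^{-1/2})$. Taking the last time $k/n<\ell(\rho)$, we see that each $\rho\in\mathcal N$ belongs to $\mathcal N_n$ for all large $n$. So $\mathcal N\subset\bigcup_m\bigcap_{n\ge m}\mathcal N_n$, which is a null set.
\end{proof}

\begin{proposition}\label{dense}
The curve $\gamma(s)=\varphi_s(\rho_0)$, $0\le s\le T$, is a uniform limit of broken rays starting over $\Omega$.
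\end{proposition}

\begin{proof}
Let $K$ be a compact neighbourhood of $\gamma([0,T])$ in $Z$. By Lemma~\ref{null} there are $\rho_k\in T^*\Omega\setminus\mathcal N$, interior to $K$, with $\rho_k\to\rho_0$. Follow $\gamma_{\rho_k}$ until it first leaves the interior of $K$, or until time $T$, whichever comes first. Since $\rho_k\notin\mathcal N$, this happens at a time $T_k<\ell(\rho_k)$.

By Ascoli's theorem we may assume that $T_k\to T_*$ and that the curves $s\mapsto\gamma_{\rho_k}(\min(s,T_k))$ converge uniformly on $[0,T]$. By Lemma~\ref{closed} and uniqueness, the limit equals $\gamma$ on $[0,T_*]$. Thus $\gamma_{\rho_k}(T_k)\to\gamma(T_*)$, which is interior to $K$. So $T_k=T$ for large $k$, and the proposition follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{quant}}
Let $\gamma_k$ be the broken rays given by Proposition~\ref{dense}. For large $k$ they start over $\Omega\cap V$. Propositions~\ref{reflect} and~\ref{fatou} give
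\[
\int_0^{T'}|a(\gamma_k(s))|^2\,ds\le C_0
\]
for every $T'\le T$ which is not a reflection time of $\gamma_k$, and therefore also for $T'=T$. Since $a$ is continuous on $Z$, letting $k\to\infty$ yields~\eqref{classical}. This proves Theorem~\ref{quant}, and with it Theorem~\ref{main}.\qed

\end{document}
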